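\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mean}{\text{\rm-mean}}
\newcommand{\loc}{\text{\rm-loc}}

\title{Exact mean Ramsey--Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge coloring is $k$-mean if the average number of colors at a vertex is at most $k$. Yuster conjectured that a $2$-mean colored graph on $n$ vertices with no monochromatic $K_m$ has at most $t(n,R(K_m,2)-1)$ edges, and proved this for $m=3$. We prove the conjecture for all $m$ and $n$. For $m\ge5$ we prove the corresponding exact result for every $k$ and determine the extremal graphs. We also settle the case $m=k=3$. Finally, we prove Yuster's asymptotic conjecture for a general forbidden graph $H$ when $\chi(H)\ge5$ and $k$ is arbitrary, and when $k\le2$ and $H$ is arbitrary.
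\end{abstract}

\section{Introduction}

All colorings are edge colorings, with any number of colors. Let $c_G(v)$ be the number of colors that a vertex $v$ of a colored graph $G$ \emph{sees}, that is, the number of colors on the edges at $v$. The coloring is \emph{$k$-local} if $c_G(v)\le k$ for all $v$, and \emph{$\rho$-mean} if the average of $c_G(v)$ is at most $\rho$. Throughout, $k\ge1$ is an integer and $\rho\ge1$ is real.

The \emph{mean Ramsey--Tur\'an number} $RT(n,H,\rho\mean)$ is the maximum number of edges in a $\rho$-mean colored graph on $n$ vertices with no monochromatic $H$. We write $R(H,k)$, $R(H,k\loc)$ and $R(H,k\mean)$ for the Ramsey numbers of $H$ for $k$-colorings, $k$-local colorings and $k$-mean colorings. Let $r(H,k\mean)$ be the least $r$ such that some complete $r$-partite graph has a monochromatic $H$ in every $k$-mean coloring, and define $r(H,k\loc)$ in the same way. The Tur\'an graph $T(n,L)$ is the balanced complete $L$-partite graph on $n$ vertices, and $t(n,L)$ is its number of edges.

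\subsection*{Previous results}

Gy\'arf\'as, Lehel, Schelp and Tuza \cite{GLST} proved that local Ramsey numbers are finite and that
\begin{equation}\label{eq:glst}
R(K_m,2\loc)=R(K_m,2).
\end{equation}
Caro and Tuza \cite{CT} for $k=2$, and Schelp \cite{Sch} for all $k$, proved that $R(K_m,k\mean)=R(K_m,k\loc)$. Yuster \cite{Y} introduced mean Ramsey--Tur\'an numbers and made two conjectures:
\begin{align}
RT(n,K_m,2\mean)&=t\bigl(n,R(K_m,2)-1\bigr),\label{eq:exact}\\
RT(n,H,k\mean)&=\Bigl(1-\frac1{r(H,k\mean)-1}\Bigr)\binom n2+o(n^2).\label{eq:asym}
\end{align}
He proved \eqref{eq:exact} for $m=3$. He also proved that
\begin{equation}\label{eq:yuster}
RT(n,H,\rho\mean)\le RT(n,K_{\chi(H)},\rho\mean)+o(n^2),
\end{equation}
which gives \eqref{eq:asym} when $k=2$ and $H$ is $3$-chromatic and contains a triangle. We know of no later progress on either conjecture.

\subsection*{New results}

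\begin{theorem}\label{thm:cliques}
Let $m\ge3$ and $L=R(K_m,k\loc)-1$. Suppose that $m\ge5$, or $k\le2$, or $m=k=3$. Then, for every $n$,
\[
RT(n,K_m,k\mean)=t(n,L).
\]
In particular, \eqref{eq:exact} holds for all $m\ge 3$ and all $n$. If $m\ge5$ and $n\ge L$, then every extremal colored graph is a copy of $T(n,L)$ in which every vertex sees exactly $k$ colors.
\end{theorem}

For example, $RT(n,K_4,2\mean)=t(n,17)$ and $RT(n,K_3,3\mean)=t(n,16)$.

Call a pair $(H,k)$ with $\chi(H)\ge3$ \emph{covered} if one of the following holds:
\begin{itemize}
\item[(i)] $\chi(H)\ge5$;
\item[(ii)] $k\le2$;
\item[(iii)] $k=3$, $\chi(H)=3$, and $H$ contains a triangle.
\end{itemize}

\begin{theorem}\label{thm:general}
If $(H,k)$ is covered, then \eqref{eq:asym} holds, and $r(H,k\mean)=r(H,k\loc)$.
\end{theorem}

For bipartite $H$, \eqref{eq:asym} already follows from \eqref{eq:yuster}. We also replace \eqref{eq:yuster} by an asymptotic equality valid for every $H$ and every real $\rho$ (Proposition~\ref{prop:reduction}). We do not settle \eqref{eq:asym} for the remaining pairs, all of which have $\chi(H)\in\{3,4\}$ and $k\ge3$. For these we determine the extremal density of non-edges up to an absolute constant factor (Proposition~\ref{prop:rest}).

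The main tool is an exact Tur\'an theorem for graphs with integer vertex weights (Lemma~\ref{lem:turan}), which handles $\chi(H)\ge5$. For smaller chromatic number, we reduce a minimal counterexample to a single colored clique (Lemma~\ref{lem:greedy}).

\section{Admissible colorings}

Fix $H$ and put $\chi=\chi(H)$. A colored graph is \emph{admissible} if there is no homomorphism from $H$ to any of its color classes. An admissible graph has no monochromatic $H$ and no monochromatic $K_\chi$. If $H$ contains $K_\chi$, then being admissible is the same as having no monochromatic $K_\chi$. Subgraphs and blow-ups of admissible graphs, with the inherited colors, are admissible.

Let $A(n,H,\rho)$ be the maximum number of edges in an admissible $\rho$-mean colored graph on $n$ vertices. Since $A(n,H,\rho)\le RT(n,K_\chi,\rho\mean)$, the next statement implies \eqref{eq:yuster}.

\begin{proposition}\label{prop:reduction}
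For every graph $H$ with at least one edge and every real $\rho\ge1$,
\[
RT(n,H,\rho\mean)=A(n,H,\rho)+o(n^2).
\]
\end{proposition}

\begin{proof}
Clearly $RT(n,H,\rho\mean)\ge A(n,H,\rho)$. For the converse, let $G$ be a $\rho$-mean colored graph on $n$ vertices with no monochromatic $H$, and fix $\varepsilon>0$. Let $m_i$ be the number of vertices that see color $i$, so that $\sum_i m_i\le\rho n$. Delete all edges whose color $i$ has $m_i\le\varepsilon n$. This removes at most $\sum_i \varepsilon n m_i/2\le\varepsilon\rho n^2/2$ edges and leaves at most $\rho/\varepsilon$ colors.

We now use a standard argument from \cite{EFR}. Let $F$ be one of the finitely many graphs on at most $|V(H)|$ vertices to which $H$ has a homomorphism. Then $H$ lies in a fixed blow-up of $F$. By a theorem of Erd\H{o}s \cite{E64}, an $n$-vertex graph that does not contain a fixed blow-up of $F$ has $o(n^{|V(F)|})$ copies of $F$. By the graph removal lemma (see \cite{CF}), it can then be made $F$-free by deleting $o(n^2)$ edges. Do this for every such $F$ in every remaining color class. The resulting graph is admissible and still $\rho$-mean colored. Hence $e(G)\le A(n,H,\rho)+\varepsilon\rho n^2/2+o(n^2)$, and $\varepsilon$ was arbitrary.
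\end{proof}

From now on $\chi\ge3$. For $j\ge0$, let $L_j$ be the largest order of an admissible $j$-locally colored complete graph. Thus $L_0=1$, $L_1=\chi-1$, and $L_j\le R(K_\chi,j\loc)-1$, with equality if $H$ is complete. Blowing up an optimal complete graph gives an admissible $k$-local coloring of every complete $L_k$-partite graph. Therefore
\begin{equation}\label{eq:lower}
A(n,H,k)\ge t(n,L_k).
\end{equation}
Both of our theorems follow from the next one.

\begin{theorem}\label{thm:main}
If $(H,k)$ is covered, then $A(n,H,k)=t(n,L_k)$ for every $n$. If $\chi\ge5$ and $n\ge L_k$, then every extremal colored graph is a copy of $T(n,L_k)$ in which every vertex sees exactly $k$ colors.
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{thm:cliques} and \ref{thm:general}]
Theorem~\ref{thm:cliques} is the case $H=K_m$, together with \eqref{eq:glst}. For any covered pair, Proposition~\ref{prop:reduction} gives $RT(n,H,k\mean)=t(n,L_k)+o(n^2)$. So for large $n$, every $k$-mean coloring of $T(n,L_k+1)$ contains a monochromatic $H$. With the blow-up construction above, this gives
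\[
L_k+1\le r(H,k\loc)\le r(H,k\mean)\le L_k+1,
\]
and Theorem~\ref{thm:general} follows.
\end{proof}

A \emph{labelled clique} is an admissible complete graph $K$ with integer labels $\ell(v)\ge c_K(v)$. Every clique of an admissible graph $G$ is a labelled clique with $\ell=c_G$. The following lemma is an instance of the usual substitution construction of Ramsey theory.

\begin{lemma}\label{lem:sub}
For every labelled clique $K$ and every integer $j\ge0$,
\[
\sum_{v\in K:\ \ell(v)\le j}(\chi-1)^{j-\ell(v)}\le L_j.
\]
In particular, $L_{j+1}\ge(\chi-1)L_j$ and $L_j\ge(\chi-1)^j$.
\end{lemma}

\begin{proof}
Delete the vertices of label greater than $j$. If some vertex $v$ has $\ell(v)<j$, replace it by $\chi-1$ copies of label $\ell(v)+1$. Join each copy to the other vertices as $v$ was joined, and join the copies to each other in one new color. The result is a labelled clique with the same value of the sum. Repeating this, we reach a labelled clique in which all labels equal $j$. Its order equals the sum and is at most $L_j$.
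\end{proof}

\section{A weighted Tur\'an theorem and the case $\chi\ge5$}

\begin{lemma}\label{lem:turan}
Let $L$ be a positive integer and $G$ a graph on $n$ vertices. Suppose there are nonnegative integers $s(v)$, $v\in V(G)$, such that
\[
\sum_{v\in V(G)}s(v)\ge n,\qquad\text{and}\qquad \sum_{v\in K}s(v)^2\le L\quad\text{for every clique $K$ of $G$.}
\]
Then $e(G)\le t(n,L)$. If equality holds and $n\ge L$, then $s\equiv1$ and $G\cong T(n,L)$.
\end{lemma}

\begin{proof}
The bound is trivial for $n<L$, so assume $q=\lfloor n/L\rfloor\ge1$. Each part size $x$ of $T(n,L)$ satisfies $(x-q)(x-q-1)=0$. Summing over the parts gives
\begin{equation}\label{eq:tnl}
n^2-2t(n,L)=(2q+1)n-q(q+1)L.
\end{equation}

Put $f(v)=n-d_G(v)\ge1$, so that $\sum_v f(v)=n^2-2e(G)$. In a uniformly random ordering of $V(G)$, the vertices that precede all their non-neighbors form a clique, and $v$ lies in this clique with probability $1/f(v)$. Hence
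\begin{equation}\label{eq:cw}
\sum_v\frac{s(v)^2}{f(v)}\le L.
\end{equation}
This is the weighted Caro--Wei inequality; see \cite{STY}.

For all integers $f$ and $s$ we have
\begin{equation}\label{eq:identity}
f^2+q(q+1)s^2-(2qs+1)f=(f-qs)(f-qs-1)+qs(s-1)\ge0,
\end{equation}
because a product of two consecutive integers is nonnegative. Apply this to $f(v)$ and $s(v)$, divide by $f(v)$, and sum over $v$. Using \eqref{eq:cw}, we obtain
\[
n^2-2e(G)+q(q+1)L\ \ge\ 2q\sum_v s(v)+n\ \ge\ (2q+1)n.
\]
By \eqref{eq:tnl}, this says that $e(G)\le t(n,L)$.

If equality holds, then \eqref{eq:identity} is tight at every vertex, so $s(v)\in\{0,1\}$. Since $\sum_v s(v)\ge n$, we get $s\equiv1$. Thus $G$ is $K_{L+1}$-free, and $G\cong T(n,L)$ by Tur\'an's theorem.
\end{proof}

Write $x_+=\max\{x,0\}$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\chi\ge5$]
Let $G$ be an admissible $k$-mean colored graph on $n$ vertices. Put
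\[
y(v)=k-c_G(v),\qquad s(v)=(1+y(v))_+ .
\]
Then $\sum_v y(v)\ge0$, so $\sum_v s(v)\ge n$. For integers $y\ge0$ we have $(1+y)^2\le4^y\le(\chi-1)^y$. By Lemma~\ref{lem:sub}, every clique $K$ of $G$ therefore satisfies
\[
\sum_{v\in K}s(v)^2\le\sum_{v\in K:\ y(v)\ge0}(\chi-1)^{y(v)}\le L_k.
\]
Lemma~\ref{lem:turan} gives $e(G)\le t(n,L_k)$, which matches \eqref{eq:lower}. It also gives the statement about equality, since $s\equiv1$ means $c_G\equiv k$.
\end{proof}

The same argument gives a bound for $\chi\in\{3,4\}$ and every $k$.

\begin{proposition}\label{prop:rest}
For all $k$ and $n$ we have $t(n,L_k)\le A(n,H,k)\le t(n,L')$, where
\[
L'=L_k+L_{k-1}\le\tfrac43L_k\quad\text{if }\chi=4,\qquad
L'=L_k+\lfloor\tfrac52L_{k-1}\rfloor\le\tfrac94L_k\quad\text{if }\chi=3.
\]
\end{proposition}

\begin{proof}
For integers $y\ge1$ we have $(1+y)^2\le3^y+3^{y-1}$ and $(1+y)^2\le2^y+\frac52\,2^{y-1}$. With $s$ as above, Lemma~\ref{lem:sub} for $j=k$ and $j=k-1$ shows that $\sum_{v\in K}s(v)^2\le L'$ for every clique $K$. Now apply Lemma~\ref{lem:turan}. The upper bounds on $L'$ follow from $L_k\ge(\chi-1)L_{k-1}$.
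\end{proof}

\section{Chromatic numbers three and four}

Put $L=L_k$. For a vertex $v$ of a labelled clique, write $y(v)=k-\ell(v)$.

\subsection{Reduction to one clique}

The next proof uses Yuster's device \cite{Y} of deleting a vertex that sees few colors together with vertices that see many. It then uses a greedy partition like the one in Erd\H{o}s's proof of Tur\'an's theorem \cite{E70}, with vertices chosen by their number of colors instead of their degree.

\begin{lemma}\label{lem:greedy}
Suppose that $n$ is the least integer with $A(n,H,k)>t(n,L)$, and let $q=\lfloor(n-1)/L\rfloor$. Then $q\ge1$, and there are a labelled clique $K$ and positive integers $n_v$, $v\in K$, with sum $n$, such that
\begin{itemize}
\item[(a)] $\sum_{v\in K} n_v\,y(v)\ge0$;
\item[(b)] $n_v\le q\max\{1,1+y(v)\}$ for every $v\in K$;
\item[(c)] $n_a+n_u<n-(L-2)q$ whenever $y(a)=1$ and $y(u)<0$.
\end{itemize}
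\end{lemma}

\begin{proof}
Let $G$ be an admissible $k$-mean colored graph with $n$ vertices and more than $t(n,L)$ edges. Then $n>L$, so $q\ge1$. Put $y(v)=k-c_G(v)$ and $f(v)=n-d_G(v)$.

For a graph $F$, let $\Phi(F)=|V(F)|^2-2e(F)$. Deleting a vertex $v$ from $F$ decreases $\Phi$ by $2(|V(F)|-d_F(v))-1\ge1$. Let $\tau(i)=\Phi(T(i,L))$, so that $\tau(i)-\tau(i-1)=2\lfloor(i-1)/L\rfloor+1$. We have $\Phi(G)\le\tau(n)-2$.

Let $S$ be a nonempty vertex set with $\sum_{v\notin S}y(v)\ge0$. Then $G-S$ is $k$-mean colored or has no vertices, so $\Phi(G-S)\ge\tau(n-|S|)$ by minimality. Hence
\begin{equation}\label{eq:delete}
\Phi(G)-\Phi(G-S)\le\tau(n)-\tau(n-|S|)-2\le(2q+1)|S|-2.
\end{equation}

Fix a vertex $v$. If $y(v)\le0$, take $S=\{v\}$. Otherwise let $S$ consist of $v$ and $y(v)$ vertices with negative $y$, or all such vertices if there are fewer than $y(v)$. In each case $\sum_{w\notin S}y(w)\ge0$. Deleting $v$ first shows that the left side of \eqref{eq:delete} is at least $(2f(v)-1)+(|S|-1)$. Therefore
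\begin{equation}\label{eq:one}
f(v)\le q|S|\le q\max\{1,1+y(v)\}.
\end{equation}

Next let $a$ and $u$ be adjacent, with $y(a)=1$ and $y(u)<0$, and take $S=\{a,u\}$. The left side of \eqref{eq:delete} equals $2f(a)+2f(u)-2$. The first inequality of \eqref{eq:delete} thus gives $f(a)+f(u)\le q+\lfloor(n-2)/L\rfloor+1$. This bound equals $2q$ if $n=qL+1$, and $2q+1$ if $n\ge qL+2$. In both cases
\begin{equation}\label{eq:two}
f(a)+f(u)<n-(L-2)q.
\end{equation}

Finally, let $U_1=V(G)$. While $U_i$ is nonempty, choose $v_i\in U_i$ with $y(v_i)$ maximum, and put $V_i=U_i\setminus N(v_i)$ and $U_{i+1}=U_i\cap N(v_i)$. The vertices $v_i$ form a clique $K$, which we label by $c_G$, and the sets $V_i$ partition $V(G)$. Put $n_{v_i}=|V_i|$. By the choice of $v_i$, we have $\sum_i|V_i|\,y(v_i)\ge\sum_{v\in V(G)}y(v)\ge0$, which is (a). Since $|V_i|\le f(v_i)$, parts (b) and (c) follow from \eqref{eq:one} and \eqref{eq:two}.
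\end{proof}

For the rest of this section, suppose that Theorem~\ref{thm:main} fails for a covered pair with $\chi\in\{3,4\}$. Take $n$, $q$, $K$ and $n_v$ from Lemma~\ref{lem:greedy}. By (a), for every $\lambda\ge0$,
\begin{equation}\label{eq:lambda}
qL<n\le\sum_{v\in K}n_v\,(1+\lambda y(v))_+.
\end{equation}
By (b), it follows that
\begin{equation}\label{eq:W}
W_\lambda(K):=\sum_{v\in K}\max\{1,1+y(v)\}\,(1+\lambda y(v))_+\ >\ L\qquad\text{for every }\lambda\ge0.
\end{equation}
We use three values of $\lambda$. The contribution of a single vertex is as follows.
\[
\begin{array}{c|ccccc}
y(v)&\le-2&-1&0&1&2\\\hline
W_0&1&1&1&2&3\\
W_{1/2}&0&1/2&1&3&6\\
W_1&0&0&1&4&9
\end{array}
\]

We need three facts about an arbitrary labelled clique.
\begin{itemize}
\item[(P0)] A vertex of label $0$ is the only vertex.
\item[(P1)] If we delete $\chi-2$ vertices of label $1$ and lower all remaining labels by one, we get a labelled clique. We call this \emph{peeling} those vertices.
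\item[(P2)] If $\chi-1$ vertices have label $1$, then there are no other vertices.
\end{itemize}
Fact (P0) is clear. In (P1), all edges meeting the deleted vertices have the same color. This color cannot appear on an edge between two remaining vertices, as that would give a monochromatic $K_\chi$. So every remaining vertex loses a color. Fact (P2) follows from (P1) and (P0).

Let $p_i$ be the number of vertices of label $i$ in $K$. If $p_0>0$, then $W_0(K)=k+1\le2^k\le L$. If no label is less than $k$, then $W_1(K)=p_k\le L$. Both contradict \eqref{eq:W}. So the least label in $K$ lies in $\{1,\dots,k-1\}$. This settles the case $k=1$.

\subsection{The case $k=2$, $\chi=3$}\label{sec:23}

When $\chi=3$, every labelled clique with least label $1$ is of one of the following types. The weights are computed with $k=2$.
\begin{itemize}
\item[(A)] It has just two vertices, with labels $1,1$. Then $(W_0,W_{1/2},W_1)=(4,6,8)$.
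\item[(B)] It has just three vertices, with labels $1,2,2$. Then $(W_0,W_{1/2},W_1)=(4,5,6)$.
\item[(C)] It has just four vertices, with labels $1,2,3,3$. Then $W_{1/2}=W_1=5$.
\item[(D)] The labels $1$ and $2$ occur once each, and the label $3$ at most once. Then $W_{1/2}\le9/2$ and $W_1=5$.
\item[(E)] The label $1$ occurs once, and the label $2$ does not occur. Then $W_1=4$.
\end{itemize}
Indeed, if the label $1$ occurs twice, then (P2) gives (A). If neither (A) nor (E) holds, peel the vertex of label $1$, and then peel a vertex of original label $2$. If another vertex had label $2$, then (P0) gives (B). If two vertices had label $3$, then (P2) gives (C). Otherwise (D) holds.

Since $L\ge4$, \eqref{eq:W} shows that $K$ is not of type (A), (B) or (E). It also shows that $K$ has a vertex $u$ of label $3$, as otherwise $W_{1/2}(K)=4$. Let $a$ and $b$ be the vertices of labels $1$ and $2$. By (c), $n_a+n_u<n-2q$.

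In type (C), the two vertices other than $a$ and $u$ have $n_v\le q$ by (b). So $\sum_v n_v<n$, a contradiction. In type (D), \eqref{eq:lambda} with $\lambda=1/2$ and (b) give
\[
n\le n_a+n_b+\tfrac12(n_a+n_u)<3q+\tfrac12(n-2q).
\]
Thus $n<4q\le qL$, again a contradiction.

\subsection{The case $k=2$, $\chi=4$}

Here $L\ge9$ and $1\le p_1\le3$. If $p_1=3$, then $W_0(K)=6$ by (P2), contradicting \eqref{eq:W}.

Suppose $p_1=2$. Since $W_1(K)=8+p_2>9$, we have $p_2\ge2$. Peel the two vertices of label $1$, and then two vertices of original label $2$.
\begin{itemize}
\item If $p_2\ge3$, then by (P0) the labels of $K$ are exactly $1,1,2,2,2$, and $W_0(K)=7$.
\item If $p_2=2$ and $p_3\ge3$, then by (P2) the labels are exactly $1,1,2,2,3,3,3$, and $W_0(K)=9$.
\item If $p_2=2$ and $p_3\le2$, then $W_{1/2}(K)\le6+2+1=9$.
\end{itemize}
Each case contradicts \eqref{eq:W}.

So $p_1=1$. Let $a$ be the vertex of label $1$, and say that its edges are red. Then $K-a$ has no red triangle. Let $B$ be the set of vertices of label $2$. We have $4+|B|=W_1(K)>L$, while $3+|B|\le L$ by Lemma~\ref{lem:sub}. Thus $|B|=L-3\ge6$. Since $W_0(K)>L$, there is a vertex $u\notin B\cup\{a\}$.

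Suppose the edges from $u$ to $B$ use at most one color other than red. Then in the clique on $B\cup\{a,u\}$ we may give $u$ the label $2$. Lemma~\ref{lem:sub} gives $L\ge3+|B|+1=L+1$, which is absurd.

So $u$ has, say, a blue edge and a green edge to $B$. Let $X$ and $Y$ be the sets of vertices of $B$ that see blue and green in $K$, respectively. Both sets are nonempty. Every vertex of $B$ sees red and at most one other color. Hence $X$, $Y$ and $B\setminus(X\cup Y)$ are pairwise disjoint, and all edges between different ones of these sets are red. As $K-a$ has no red triangle, $B=X\cup Y$, and neither $X$ nor $Y$ contains a red edge. So $X$ is a blue clique and $Y$ is a green clique. Since $|B|\ge6$ and there is no monochromatic $K_4$, we get $|X|=|Y|=3$.

The edges from $u$ to $X$ are red or blue, and they are not all blue. So $u$ has a red neighbor in $X$, and similarly one in $Y$. This gives a red triangle in $K-a$, a contradiction.

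\subsection{The case $k=3$ for triangles}

In case (iii), admissible means having no monochromatic triangle. In a labelled clique, the neighborhood of a vertex in a given color contains no edge of that color. So it is a labelled clique after its labels are lowered by one. In particular $L_j\le1+jL_{j-1}$, which gives $L_2\le5$ and $L_3\le16$. The colorings of Greenwood and Gleason \cite{GG} attain both bounds. Thus $L=16$.

\medskip\noindent\textbf{Claim.} \emph{Let $N$ be a labelled clique, possibly empty, with no label $0$, and compute its weights with $k=2$. Then $W_1(N)\le8$. Moreover, if $W_1(N)\ge5$, then $W_{1/2}(N)\le6$.}

\begin{proof}
If the label $1$ occurs, this is immediate from the list in Section~\ref{sec:23}. Otherwise $W_1(N)$ is the number of vertices of label $2$, which is at most $L_2=5$. Suppose it is exactly $5$, and let $v$ be one of these vertices. By (P2), each of the at most two color neighborhoods of $v$ contains at most two of the other four. So each contains exactly two of them and, by (P2) again, nothing else. Hence $N$ has just five vertices, and $W_{1/2}(N)=5$.
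\end{proof}

Let $a$ be a vertex of least label in $K$, so $\ell(a)\in\{1,2\}$. No other vertex has label $1$, since otherwise (P2) gives $W_0(K)=6$. Lowering both the labels and $k$ by one leaves $y$, and hence the weights, unchanged. So the Claim applies to each color neighborhood of $a$.

If $\ell(a)=1$, let $N=K-a$. Then $9+W_1(N)=W_1(K)>16$, so $W_1(N)\ge5$. The Claim gives $W_{1/2}(K)\le6+6<16$.

If $\ell(a)=2$, let $N_1$ and $N_2$ be the color neighborhoods of $a$, which may be empty. Then $4+W_1(N_1)+W_1(N_2)=W_1(K)\ge17$. Each $W_1(N_i)$ is at most $8$, so both are at least $5$. The Claim gives $W_{1/2}(K)\le3+6+6<16$.

Both cases contradict \eqref{eq:W}. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

\paragraph{All $3$-chromatic graphs.}
For $k=2$ and $\chi(H)=3$, our results take the explicit form
\[
RT(n,H,2\mean)=\begin{cases}(\frac38+o(1))\,n^2&\text{if $H$ has a homomorphism to $C_5$,}\\[2pt] (\frac25+o(1))\,n^2&\text{otherwise.}\end{cases}
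\]
To see this, note that $4\le L_2\le5$. In a $2$-local coloring of $K_5$ with no monochromatic triangle, every vertex has two neighbors in each of its two colors, as in the proof of the Claim. So each color class is a $C_4$ or a $C_5$. As there are ten edges, the coloring consists of two $5$-cycles. Hence $L_2=5$ exactly when $H$ has no homomorphism to $C_5$. In particular, the upper bound $(0.4+o(1))n^2$ from \cite{Y} is sharp exactly for these graphs.

\paragraph{What remains open.}
We have not proved or disproved \eqref{eq:asym} for $\chi(H)\in\{3,4\}$ and $k\ge3$, apart from case (iii). The following shows one obstacle when $\chi(H)=3$. Put $L=L_k$, and suppose that an admissible $K_{L+1}$ has one vertex seeing $k-1$ colors, two seeing $k+1$ colors, and $L-2$ seeing $k$ colors. Lemma~\ref{lem:sub} with $j=k$ does not exclude this. Its blow-up with part sizes in the ratio $4:2:2:3:\dots:3$ would be $k$-mean colored and would have $\bigl(1-\frac1{L+2/3}\bigr)\frac{n^2}2$ edges. So any proof of \eqref{eq:asym} in the remaining cases must rule out such cliques.

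\end{document}
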